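# Bounded Tree and Dyck Edit Distance Without the Triangle Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edit distance of strings, of trees, and to the Dyck language can each be computed in $O(n+\mathrm{poly}(k))$ time when the distance is at most $k$. For strings, this holds for arbitrary edit costs of at least $1$. For trees and Dyck sequences, all known algorithms of this kind need the triangle inequality.

In this work, we determine what happens without it. If insertions and deletions cost at most $W$, we compute the tree edit distance in $O(nW\log^2k)+k^{O(W\log W)}$ time. Under the Orthogonal Vectors Hypothesis, the exponent of $k$ must be $\Omega(W)$, even for a fixed symmetric table of integer costs. For unrestricted costs, no $\tilde O(n)+\mathrm{poly}(k)$ bound is possible, and the known $O(nk^2\log n)$-time algorithm is conditionally optimal among combinatorial algorithms for every polynomial relation between $k$ and $n$. For the Dyck edit distance, constant costs and a constant threshold already make the problem as hard as triangle detection.

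## 1 Introduction

A *Dyck sequence* is a balanced sequence of parentheses of various types. Such sequences are the same objects as ordered labeled forests: a node is a pair of matching parentheses, and its label is their type. Two edit problems arise from this view. The *Dyck edit distance* is the cost of making a given sequence balanced. The *tree edit distance* is the cost of turning one forest into another by inserting, deleting, and relabeling nodes.

**The small distance regime.** For strings with unit costs, Landau and Vishkin [LV88] compute a distance of at most $k$ in $O(n+k^2)$ time. Backurs and Onak [BO16] obtained $O(n+k^{16})$ time for the Dyck edit distance. Fried et al. [FGK+22] lowered the exponent to $4.545$, and di Gravina [dG26] recently reached $O(n)+\tilde O(k^3)$. For trees, the first bound of this form is due to Das et al. [DGH+22].

**Weights.** In applications, the cost of an edit depends on the symbols involved. A *weight function* is a map $w:(\Sigma\cup\{\varepsilon\})^2\to\mathbb R_{\ge0}\cup\{\infty\}$ with $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$. It is accessed through an oracle.

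For strings, every weight function admits an $\tilde O(n+k^3)$-time algorithm [CKW23], and integer weights up to $W$ admit an $\tilde O(n+Wk^2)$-time algorithm [GK25]. Neither result needs the triangle inequality. In contrast, Das et al. [DGH+23] assume it for their $O(n+k^{15})$-time tree algorithm and their $O(n+k^{12})$-time Dyck algorithm. *We ask whether this assumption is necessary.*

### 1.1 The weighted $k$-tree edit distance problem

A *mapping* between forests $F$ and $G$ is a one-to-one set of node pairs whose induced matching of parentheses (opening with opening, closing with closing) preserves their order. A pair with labels $a,b$ costs $w(a,b)$. An unmatched node with label $a$ costs $w(a,\varepsilon)$ in $F$ and $w(\varepsilon,a)$ in $G$. The minimum cost of a mapping is $\mathsf{ted}(F,G)$. Given forests with $n$ nodes and a threshold $k$, the goal is to compute $\mathsf{ted}_{\le k}(F,G)$, which equals $\mathsf{ted}(F,G)$ if this is at most $k$, and $\infty$ otherwise.

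This is the definition of [BGMW20, DGH+23, KS25], in which each node is edited at most once. Allowing repeated edits amounts to replacing $w$ with its shortest-path closure.

**$O(nk^2\log n)$-time dynamic programming.** Akmal and Jin [AJ21] obtained this bound for unit costs, and Kociumaka and Shahali [KS25] proved it for every weight function.

**$O(n+k^6\log k)$-time algorithm under the triangle inequality.** This algorithm [KS25] refines the kernel of [DGH+23], which discards the contents of large aperiodic subforests common to $F$ and $G$. The triangle inequality is what makes that step safe.

**Our results.** We first show that bounded costs can take the place of the triangle inequality.

**Theorem 1.1.** *Let $k,W\ge2$, and let $w$ be a weight function in which every insertion and deletion costs at most $W$. Then $\mathsf{ted}_{\le k}(F,G)$ can be computed deterministically in $O(nW\log^2k)+k^{O(W\log W)}$ time.*

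For strings, $W$ is only a factor in the running time. For trees, it must appear in the exponent. The Orthogonal Vectors Hypothesis (OVH), which follows from SETH, states that finding an orthogonal pair among $N$ Boolean vectors of dimension $N^{o(1)}$ takes $N^{2-o(1)}$ time.

**Theorem 1.2.** *For every integer $W\ge1400$, there is a fixed symmetric weight function over a constant-size alphabet, with integer values at most $W$, for which $\mathsf{ted}_{\le k}$ cannot be computed in $O(n^{1+o(1)}+k^{W/7000})$ time unless OVH fails.*

Thus the optimal exponent lies between $\Omega(W)$ and $O(W\log W)$. Letting $W$ grow, we match the dynamic program.

**Theorem 1.3.** *For all $0<\epsilon<\kappa<1$ there is a constant $W$ such that the following hold for trees with at most $n$ nodes, thresholds $k\le n^\kappa$, and symmetric weights at most $W$.*

1. *For a fixed integer weight function over a constant-size alphabet, there is no $O(n^{1+\kappa-\epsilon})$-time algorithm unless OVH fails.*
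2. *Unconditionally, no algorithm uses only $O(n^{1+\kappa-\epsilon})$ queries to $w$.*
3. *An $O(n^{1+2\kappa-\epsilon})$-time algorithm yields, by a combinatorial reduction, a truly subcubic algorithm for minimum-weight triangle. Hence no combinatorial algorithm achieves this time unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm.*

Minimum-weight triangle is now known to be slightly subcubic by algebraic methods [AV26], so part 3 excludes only combinatorial algorithms. Parts 1 and 2 apply to all algorithms.

For the Dyck edit distance, there is no analogue of Theorem 1.1, or even of the $\tilde O(nk^2)$ bound.

**Theorem 1.4.** *Triangle detection in $n$-vertex graphs reduces to the weighted $k$-Dyck edit distance problem on sequences of length $O(n)$, with $k=18$ and symmetric edit costs in $\{1,19\}$. The problem requires $\Omega(n^2)$ queries to $w$.*

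Theorem 1.4 uses an alphabet of polynomial size. None of our results changes the exponents for unit costs, and we leave open the $\log W$ gap between Theorems 1.1 and 1.2.

### 1.2 Technical overview and organization

**Passing a displacement on.** Suppose that $a$ is expensive to delete but cheap to relabel into $b$. Then $a$ may take the partner of a nearby $b$, which must find a new partner in turn. In a Dyck sequence, the new partner can be arbitrarily far away. This gives the short proof of Theorem 1.4 in Section 2. In a tree, every parenthesis moves by only $O(k)$ positions. However, displacing an opening parenthesis also displaces its distant mate, so a displacement can travel deep into a subtree common to $F$ and $G$.

**The algorithm.** In Section 3, we bound how far it can travel. Suppose that an optimal mapping spends at most $v$ inside a common forest. We show that it spends at most $(1-\Omega(1/W))v$ in each subtree hanging away from the ends of that forest. The main step, Lemma 3.6, identifies $O((Wv/\theta)^3)$ places outside of which no such subtree receives cost $\theta$. A recursion therefore visits only $k^{O(W\log W)}$ places.

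The surrounding framework of synchronized pieces, shortened repetitions, and repeated halving comes from [DGH+22, DGH+23]. Our rigid strings play the role that large self-edit distance plays in [CKW23].

**The lower bounds.** In Section 4, we build a gadget that receives a displacement and must pass it to one of two subtrees. A binary tree of gadgets selects the best of $m$ independent instances, and each level increases the threshold by a factor of only $1+O(1/W)$. This is an OR-composition in the spirit of kernelization lower bounds [BDFH09]. In Section 5, we apply it to the hard instances of [BI18] and [BGMW20].

## 2 Hardness of Weighted $k$-Dyck Edit Distance

Here the distance of a sequence $S$ is the minimum cost of an alignment of $S$ with a Dyck sequence.

*Proof of Theorem 1.4.* We may assume that the graph is tripartite, with parts $V_0,V_1,V_2$ indexed modulo $3$. We create *real* types $s_i,s_i'$ for each part and $p_u,q_u$ for each vertex. Writing $\bar a$ for the closing parenthesis of type $a$, let
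$$S=S_0S_1S_2,\qquad S_i=s_i'\,s_i\prod_{u\in V_i}p_u\,q_u\,\bar q_u\,\bar p_u .$$
Define a graph $H$ on the real types. For $u\in V_i$, it has the edges $s_ip_u$ and $s'_iq_u$, and the edge $p_uq_{u'}$ for each neighbor $u'\in V_{i+1}$ of $u$.

Each pair $\{a,b\}$ of real types is an *auxiliary* type. If $ab\in H$, then a substitution between a parenthesis of type $\{a,b\}$ and one of type $a$ or $b$ costs $1$, regardless of orientation. All other edits cost $19$.

Given a triangle $(x,y,z)\in V_0\times V_1\times V_2$, pair $s_i$ with $p_u$ and $s'_i$ with $q_u$, where $u$ is its vertex in $V_i$. Also pair $\bar p_x$ with $\bar q_y$, $\bar p_y$ with $\bar q_z$, and $\bar q_x$ with $\bar p_z$. These nine pairs do not cross, and each is realized at cost $2$.

Conversely, an alignment of cost at most $18$ only substitutes auxiliary types for real ones. Call a matching pair of the resulting sequence a *link* if its original types differ. Each link is an edge of $H$ and costs $2$, so there are at most nine links.

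Each of the six types $s_i,s'_i$ lies in one link, and every other type lies in zero or two. The links therefore contain three paths joining these six types. In $H$, these types are at pairwise distance at least $3$, with equality only along paths $s_i,p_u,q_{u'},s'_{i+1}$. So the links are exactly three such paths, and each part has one linked type $p_u$ and one linked type $q_{u'}$.

If $q_{u'}$ is linked, then so is $p_{u'}$, since otherwise the pair $p_{u'}\bar p_{u'}$ would force $q_{u'}$ to match $\bar q_{u'}$. Hence $u=u'$ in each part, and these three vertices form a triangle.

Finally, a query to $w$ reveals at most one adjacency, and triangle detection needs $\Omega(n^2)$ adjacency queries. ∎

## 3 $O(nW\log^2k)+k^{O(W\log W)}$-Time Algorithm

### 3.1 Definitions and combinatorial observations

**Definition 3.1 (Piece).** A *piece* of a forest consists of one or two disjoint substrings, its *sides*, that together contain both or neither of the parentheses of each node. A one-sided piece is itself a forest. A piece of $F$ is *synchronized* if it comes with an identical piece of $G$ whose sides are shifted by at most $2k$ positions. Its nodes, parentheses, and gaps between parentheses then have *twins* in $G$.

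Until Lemma 3.7, all strings lie within a side of one synchronized piece. We assume $\mathsf{ted}(F,G)\le k$ and let $M$ be an arbitrary optimal mapping. The algorithm does not know $M$, which is used only in the analysis.

- A node or parenthesis is *fixed* if it is matched with its twin.
- The *displacement* of a matched parenthesis is the distance between its partner and its twin. Since $M$ shifts positions by at most $2k$, displacements are at most $4k$.
- The *charge* of an unmatched node is its cost, and that of a matched node is half the cost of its pair. For a piece $Q$, let $c(Q)$ be the total charge of its nodes and their twins. A nonzero charge is at least $1/2$.
- For a string $Z$, let $u(Z)$ count the unmatched parentheses in $Z$ and in its twin. Thus $u(Q)\le2c(Q)$ for a piece $Q$.
- The *offset* $\sigma(x)$ of a gap $x$ is the number of matched parentheses of $F$ before $x$, minus the number of matched parentheses of $G$ before the twin of $x$.

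The next fact follows directly because $M$ preserves order.

**Fact 3.2.** *Exactly $|\sigma(x)|$ matched pairs of parentheses cross $x$, meaning that one member precedes $x$ (or its twin) and the other does not. The offsets at the ends of a string $Z$ differ by at most $u(Z)$. At both gaps next to a matched parenthesis, $|\sigma|$ is at most its displacement. In particular, if $u(Z)=0$ and $Z$ contains a fixed parenthesis, then all of $Z$ is fixed.*

**Lemma 3.3.** *If the values $|\sigma|$ at the ends of the sides of a piece $Q$ sum to $\Delta$, then $c(Q)\le2W\Delta$. If $\Delta=0$, then $Q$ is fixed.*

*Proof.* Remove the at most $\Delta$ node pairs that cross an end of a side. This adds at most $2W\Delta$ to the cost. Every remaining pair that touches $Q$ or its twin joins $Q$ to its twin. Replacing these pairs by the identity on $Q$ gives a mapping in which $Q$ has no charge. Optimality of $M$ gives the inequality. If $\Delta=0$, then $u(Q)=0$ and all offsets in $Q$ vanish, so $Q$ is fixed. ∎

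Call a string *periodic* if it has a period of at most $4k$; this includes all strings of length at most $4k$. Call it *rigid* if it is not a concatenation of at most $4k+1$ periodic strings. The shortest rigid prefix of a string can be found in time linear in its length, by greedily removing longest periodic prefixes with the failure function.

**Lemma 3.4.** *Every rigid string contains a fixed parenthesis.*

*Proof.* The at most $k$ edits split the string into at most $2k$ single parentheses and at most $2k+1$ stretches, each matched exactly and contiguously. If nothing is fixed, each stretch has a displacement $d\in[1..4k]$, and therefore has period $d$. ∎

### 3.2 Combs

A *comb* is a concatenation of *items*. An item is either a whole tree, called a *tooth*, or a closing parenthesis whose mate precedes the comb. The nodes of these closing parentheses are nested, and we call them *spine nodes*. Everything below applies symmetrically to mirror images of combs.

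We greedily divide a comb into *chunks* $C_1,\dots,C_m$, each a shortest rigid sequence of items, followed by a non-rigid remainder. So each chunk is a non-rigid string followed by one item. By Lemma 3.4, we can pick a fixed parenthesis $f_j$ in each $C_j$. A chunk is *spinal* if a spine node closes in it.

**Lemma 3.5.** *The part of the comb strictly after the first $2k+1$ spinal chunks and strictly before the last $2k+1$ spinal chunks is fixed.*

*Proof.* At most $2k$ parentheses are unmatched, so each of the two groups contains a chunk with $u(C_j)=0$. By Fact 3.2, this chunk contains a fixed spine node. The piece between the two resulting nodes has $\Delta=0$, and Lemma 3.3 applies. ∎

**Lemma 3.6.** *Consider a comb in a rigid forest $P$, and let $\frac12\le\theta\le v$. In $O(|P|)$ time, one can choose $O((Wv/\theta)^3)$ chunks, called $\theta$-candidates, with the following property. If $c(P)\le v$, then every chunk containing a tooth $T$ with $c(T)\ge\theta$ is a $\theta$-candidate.*

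*Proof.* Let $\delta=\theta/(8W)$ and $r=\lceil2v/\delta\rceil$. Call a spine node *bad* if some spine node opens within distance $4v$ of its opening parenthesis but closes at distance more than $\delta$ from its closing parenthesis. Let $\beta_i$ be the minimum of $1$ and $1/\delta$ times the number of bad nodes closing in $C_i$.

We declare $C_j$ a candidate if $j\le r+2$, or $j\ge m-r$, or both of the following hold:
$$\text{(A)}\ \sum_{|i-j|\le r}\beta_i\ge1,\qquad\qquad\text{(B)}\ \sum_{i>j}\beta_i\le4r^2 .$$
The candidates can be computed in linear time. If $j_0$ is the first index satisfying (A) and (B), then $\sum_{i\ge j_0-r}\beta_i=O(r^2)$. Each $\beta_i$ occurs in at most $2r+1$ of the sums in (A). Hence there are $O(r^3)$ candidates.

Now assume $c(P)\le v$, and let $T$ be a tooth of $C_j$ with $c(T)\ge\theta$ and $r+2<j<m-r$. We prove (A) and (B).

**Spine nodes are matched with spine nodes.** For $3\le i\le m-1$, let $S_i$ be the set of spine nodes that close strictly between $f_{i-1}$ and $f_{i+1}$. If $a\in S_i$ is matched, its partner closes between the twins of $f_{i-1}$ and $f_{i+1}$ and opens before the twin of $f_1$. So the partner cannot lie in the twin of a tooth, and it is the twin of a node $\pi(a)\in S_i$. The same argument applies with $F$ and $G$ exchanged. The partial map $\pi$ is injective and preserves nesting.

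Since $P$ contains a fixed parenthesis, $|\sigma|\le2v$ throughout $P$. The twin of $P$ has at most $2v$ unmatched parentheses. Hence the opening parenthesis of $a$ has displacement at most $4v$. Consequently, $a$ is bad whenever its closing parenthesis has displacement more than $\delta$.

**Proof of (A).** Among the $r$ chunks before $C_j$, some chunk has $u(C_i)\le2v/r\le\delta$. Since it contains $f_i$, both its ends have $|\sigma|\le\delta$. The same holds among the $r$ chunks after $C_j$.

Take the sequence of items between these two chunks. Cut out every matched spine parenthesis with displacement at most $\delta$, and let $J$ be the remaining contiguous part that contains $T$. Both ends of $J$ have $|\sigma|\le\delta$. Every matched spine node that closes in $J$ is bad; let $b$ be their number.

Remove from $M$ the at most $2\delta$ pairs crossing an end of $J$, and all pairs with a parenthesis in $J$ or its twin. Then match every tooth of $J$ with its twin. The result is a mapping. Outside these teeth and their twins, at most $4\delta+2b$ nodes have lost their partners, because spine nodes were matched only with spine nodes. By optimality,
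$$8W\delta=\theta\le c(T)\le W(4\delta+2b).$$
So $b\ge2\delta$, which implies (A).

**Proof of (B).** Consider the indices $i\in[j+2..m-1]$. Call $i$ *calm* if $u(C_{i-1}C_iC_{i+1})\le\delta/r$. At most $6vr/\delta\le3r^2$ indices are not calm.

Let $i$ be calm, and let $a\in S_i$ be matched. Its closing parenthesis has displacement at most $\delta/r$. The subtree of $a$ contains $T$, so Lemma 3.3 shows that the two displacements of $a$ sum to at least $\theta/(2W)=4\delta$. Hence its opening parenthesis has displacement at least $3\delta$.

Suppose that $\pi^{r}(a)$ and $\pi^{-r}(a)$ both exist. Since $\pi$ preserves nesting, the orbit of $a$ moves monotonically along the spine. So these two nodes lie on opposite sides of $a$, and each opens at distance at least $3\delta r>4v$ from $a$. Each closes within distance $\delta$ of $a$. Every spine node opening within distance $4v$ of $a$ is nested between them, so $a$ is not bad.

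Thus every bad node in a calm chunk leads, in fewer than $r$ steps of $\pi$ or $\pi^{-1}$, to a node that is unmatched or has an unmatched twin, respectively. There are at most $v$ unmatched nodes, so by injectivity there are at most $rv$ such bad nodes. Counting $C_{j+1}$ and $C_m$ separately, we get
$$\sum_{i>j}\beta_i\le3r^2+rv/\delta+2\le4r^2.\qquad∎$$

### 3.3 The algorithm

**Lemma 3.7.** *In $O(|P|W\log^2k)$ time, the sides of a synchronized piece $P$ can be cut into $k^{O(W\log W)}$ segments, each of which is periodic or marked. If $\mathsf{ted}(F,G)\le k$, then every optimal mapping fixes every marked segment.*

*Proof.* **Processing forests.** We define a procedure $\mathtt{explore}(P,v)$ for a forest $P$ that is known to satisfy $c(P)\le v$. Every non-rigid string that it encounters is cut into $O(k)$ periodic segments. This handles the case in which $P$ is not rigid. If $P$ is rigid and $v<1/2$, then $c(P)=0$ and we mark $P$.

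Otherwise, cut off the shortest rigid prefix and the shortest rigid suffix of $P$. Each consists of $O(k)$ periodic segments, so we are done if they cover $P$. If not, the middle is a comb followed by a mirrored comb.

Let $T$ be a tooth of either comb. There is a fixed parenthesis of $P$ on each side of $T$, so the values $|\sigma|$ at the ends of $T$ sum to at most $2(c(P)-c(T))$. Lemma 3.3 gives
$$c(T)\le\gamma v,\qquad\text{where }\gamma=\frac{4W}{4W+1}.$$

In both combs, compute the $\theta$-candidates for all powers of two $\theta\in[\frac12,v]$. If $\theta$ is the largest value for which $C_j$ is a candidate, set $v_j=\min\{\gamma v,2\theta\}$. If there is no such value, set $v_j=0$. By Lemma 3.6, every tooth $T$ of $C_j$ has $c(T)\le v_j$.

Mark the part described in Lemma 3.5. Also mark every non-spinal chunk with $v_j=0$, which is fixed by Fact 3.2. Merge adjacent marked chunks. Only the candidates and $O(k)$ spinal chunks remain unmarked. If the last item of such a chunk $C_j$ is a tooth $T$, call $\mathtt{explore}(T,v_j)$.

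**Number of segments.** Let $N(v)$ bound the number of calls with second argument at least $1/2$ that result from a call with argument $v$. Then $N(v)=0$ for $v<1/2$. Grouping the candidates by $\theta\in(v/2^{i+1},v/2^i]$ gives, for an absolute constant $C$,
$$N(v)\le1+\sum_{i\ge0}C\,W^3\,8^i\cdot N\big(\min\{\gamma,2^{1-i}\}\cdot v\big).$$
For some $p=O(W\log W)$, we have $\sum_iCW^38^i\min\{\gamma,2^{1-i}\}^p\le\frac12$. Induction gives $N(v)\le2(2v)^p$. Each of these calls, together with its children of argument below $1/2$, creates $\mathrm{poly}(k,W)$ segments.

**Runtime.** The recursion has depth $O(W\log k)$, and calls at the same depth process disjoint forests. Each call takes $O(\log k)$ time per parenthesis.

**Processing pieces.** For a one-sided piece, call $\mathtt{explore}(P,k)$. The sides of a two-sided piece are a mirrored comb and a comb. After we mark the parts described in Lemma 3.5, what remains is $O(k)$ non-rigid strings and $O(k)$ forests. We explore each of these forests with $v=k$. ∎

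The next lemma is the periodicity reduction of [DGH+22, DGH+23]. We include a proof to show that it holds for every weight function.

**Lemma 3.8.** *Let $D_LD_R$ be balanced, where $D_R$ may be empty, and consider a synchronized piece with sides $D_L^e$ and $D_R^e$. If $e$ is changed in both forests, the value $\mathsf{ted}_{\le k}(F,G)$ is the same for all $e\ge10k+1$.*

*Proof.* The piece consists of $e$ copies of $(D_L,D_R)$. Take a mapping of cost at most $k$, and ignore $4k$ copies at each end. An edit affects at most two copies. So one of the remaining copies has its sides matched exactly and contiguously, and their images lie within the twins of $D_L^e$ and $D_R^e$.

Deleting or duplicating this copy and its image changes $e$ by one in both forests and preserves the cost of the mapping. Hence the values for $e-1$ and $e+1$ are at most the value for $e$, and the claim follows. ∎

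**Lemma 3.9.** *Given $R$ segments as in Lemma 3.7, the piece can be replaced in both forests by a piece of size $O(Rk^4)$ without changing $\mathsf{ted}_{\le k}(F,G)$. This takes time linear in the two sizes.*

*Proof.* Group the nodes whose parentheses lie in different segments by their pair of segments. These pairs do not cross, so there are $O(R)$ groups. Each group is nested. It spans a two-sided piece from its outermost node to its innermost node, which we call a *ladder*. Outside the ladders there remain $O(R)$ forests, each within one segment.

**Fixed parts.** A forest in a marked segment is fixed. By Lemma 3.3, so is a ladder with a side in a marked segment. We replace each such part, in both forests, by a path of $k+1$ nodes with distinct new labels. These labels cost $1$ to insert or delete and $\infty$ to relabel.

An optimal mapping of cost at most $k$ carries over to the new forests. Conversely, a new mapping of cost at most $k$ matches a node of each path, necessarily with its twin. No other pair can then cross a side of that path, so we may match the entire path. The mapping now carries back at no greater cost.

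**Periodic forests.** Consider a forest with period $p\le4k$ and length at least $p^2+p$. Its period has equally many opening and closing parentheses, so its prefix $D$ of length $p$ is balanced. The forest is $D^e$ followed by fewer than $p$ symbols. Lemma 3.8 shortens it to length $O(k^2)$.

**Periodic ladders.** Consider a ladder formed by a group of $h$ nodes, with both sides periodic. If $h\le4k$, it consists of $h$ nodes and at most $2h$ periodic forests, which we shorten separately.

Otherwise, the period $p\le4k$ of the left side has a surplus of $a\in[1..p]$ opening parentheses. In the infinite periodic extension of this side, the parentheses that are never closed repeat with period $p$, and there are $a$ of them per period. Any other opening parenthesis is closed within $p$ positions. So, except in the last $p$ positions of the side, the never-closed parentheses are exactly those of the group. The right side is symmetric, with some surplus $b\le4k$.

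Cut the ladder into $h$ layers, one for each node of the group. Each layer has length $O(k)$, and all but the innermost $4k+1$ layers repeat with period $ab=O(k^2)$. Lemma 3.8 therefore shortens the ladder to length $O(k^4)$. ∎

To find synchronized pieces, we use the halving step in the forest kernel of Das et al. It concerns unit costs only.

**Lemma 3.10 ([DGH+23]).** *Let $F,G$ have $n$ nodes in total, with $n$ at least a sufficiently large multiple of $k$. In $O(n+k^4)$ time, one can either conclude that their unit-cost distance exceeds $k$, or find $O(k)$ disjoint pieces of $F$ that contain a constant fraction of the nodes, together with identical disjoint pieces of $G$. Corresponding sides appear in the same order and are shifted by $O(k)$ positions.*

*Proof of Theorem 1.1.* If the unit-cost distance exceeds $k$, then so does the weighted distance. Otherwise, the pieces of Lemma 3.10 are synchronized with respect to some threshold $k'=O(k)$ with $k'\ge k$. We apply Lemmas 3.7 and 3.9 with threshold $k'$ to the pieces one at a time. Each replacement preserves $\mathsf{ted}_{\le k}(F,G)$, the shifts of the other pieces, and the bound $W$.

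The new pieces have total size $k^{O(W\log W)}$. So each round reduces $n$ by a constant factor, until $n=k^{O(W\log W)}$. The running times of the rounds form a geometric series with sum $O(nW\log^2k)$. We finish with the cubic algorithm of Demaine et al. [DMRW09]. ∎

## 4 Selecting One of Many Instances

A *base* weight function is symmetric, has insertion and deletion costs $1$, and has relabeling costs in $[1,2]$.

**Theorem 4.1.** *Let $h\ge700$ be an integer. Every base weight function extends, by $O(1)$ new labels and new costs in $\{1,2,h,2h\}$, to a symmetric weight function with the following property. Given $m$ pairs of forests $(F_i,G_i)$ with base labels, each pair having $s$ nodes in total, one can construct trees $U,V$ such that*
$$\mathsf{ted}(U,V)=\tau+\min_i\mathsf{ted}(F_i,G_i)\le k.$$
*Here $\tau$ and $k=O(hs\,m^{1010/h})$ depend only on $h,s,m$. The size of the trees and the construction time are $O(mk)$.*

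### 4.1 The construction

By repeating pairs, we may assume that $m=2^d$. Let $\rho=1+700/h\le2$ and $t_j=\lceil s\rho^j\rceil$ for $j\ge-1$. Define
$$\tau_0=s+4t_0+2(t_1-t_0),\qquad\tau_j=\tau_{j-1}+42t_j+2(t_{j+1}-t_j),$$
and set $\tau=\tau_d+t_{d+1}$ and $k=\tau+s$. For every $j\ge0$,
$$\tau_j+t_{j+1}+s\le42\sum_{i=0}^{j+1}t_i\le\frac{84s\rho^{j+2}}{\rho-1}\le hs\rho^{j-1}\le h\,t_{j-1}.\tag{1}$$
In particular, $k\le hs\rho^d\le hs\,m^{1010/h}$.

**Labels and costs.** The new labels are $\#$ and the typewriter labels below. Each typewriter label also has a barred copy. The following labels are *heavy*, and each is *adjacent* to the labels listed next to it.

| heavy label | adjacent labels |
|---|---|
| $\mathtt x_1$ | $\mathtt x_2,\ \mathtt x_4,\ \mathtt g,\ \bar{\mathtt f}$ |
| $\mathtt x_2$ | $\mathtt x_1,\ \mathtt x_3$ |
| $\mathtt v$ | $\mathtt a_1,\ \mathtt a_2,\ \mathtt b_1,\ \mathtt b_2$ |
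| $\mathtt z$ | $\mathtt d_1,\ \mathtt d_3,\ \mathtt o,\ \mathtt i$ |
| $\mathtt q$ | $\mathtt d_2,\ \mathtt d_4,\ \mathtt r,\ \mathtt g$ |
| $\mathtt e$ | $\mathtt d_5,\ \mathtt d_6,\ \mathtt y,\ \mathtt f$ |
| $\mathtt f$ | $\mathtt e,\ \bar{\mathtt x}_0,\ \bar{\mathtt x}_1$ |
| $\mathtt g$ | $\mathtt q,\ \mathtt x_0,\ \mathtt x_1$ |

Adjacency is symmetric, and the table also holds with all bars toggled. Inserting or deleting a heavy label costs $h$, and inserting or deleting any other label costs $1$. Relabeling between adjacent labels costs $2$. Every other relabeling that involves a new label costs $2h$.

**Gadgets.** We write $\mathtt a^t\langle X\rangle$ for a path of $t$ nodes labeled $\mathtt a$ with the forest $X$ attached to its lowest node, and we omit $\langle X\rangle$ when $X$ is empty. We call such a path a *class*. In a gadget of height $j$, the class $\mathtt x_0$ has $t_{j+1}-t_j$ nodes and every other class has $t_j$ nodes. Let $\overline X$ be the mirror image of $X$ with all bars toggled.

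The gadget of height $0$ for a pair $(F_i,G_i)$ is
$$\mathtt x_0\langle\mathtt x_1\langle F_i\rangle\rangle\ \ \mathtt x_4\langle G_i\rangle,$$
followed by $2k+1$ leaves labeled $\#$.

A gadget of height $j\ge1$ combines two gadgets $L,R$ of height $j-1$. For readability, we subscript the distant closing brackets:
$$\begin{aligned}&\mathtt a_2\langle\ \mathtt a_1\langle\ \ \mathtt x_0\langle\mathtt x_1\rangle\ \ \mathtt v\langle\ \ \mathtt x_2\ \ \mathtt b_1\langle\ \mathtt b_2\langle\ \ \mathtt x_3\\&\overline L\ \ \mathtt d_1\,\mathtt d_2\ \rangle_{\mathtt b_2}\ \ \mathtt f\ \mathtt d_3\,\mathtt d_4\ \rangle_{\mathtt b_1}\ \ \mathtt z\langle\mathtt y\rangle\ \mathtt q\ \rangle_{\mathtt v}\ \ \mathtt o\langle\mathtt e\ \mathtt i\ \mathtt r\rangle\ \rangle_{\mathtt a_1}\ \ \mathtt d_5\ \mathtt p\ \mathtt g\ \rangle_{\mathtt a_2}\ \ \mathtt d_6\ \ R .\end{aligned}$$

Let $T^*$ be the gadget of height $d$ built from all the pairs. We set $U=\mathtt g^{t_{d+1}}\,T^*$ and $V=T^*$, and we put each under a root labeled $\#$.

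As before, the charge of a node is its cost if it is unmatched, and half the cost of its pair otherwise. The charge of a gadget is the total over its copies in $U$ and $V$. Let $\mu(T)\le s$ be the minimum distance among the pairs in a gadget $T$.

### 4.2 The upper bound

**Lemma 4.2.** *Let $T$ be a gadget of height $j$, and let $A$ be a path of $t_{j+1}$ nodes, all labeled $\mathtt g$ or all labeled $\bar{\mathtt f}$. There is a mapping from $T$ to $A\,T$ that matches the path $\mathtt x_0\mathtt x_1$ with $A$ and in which $T$ has charge $\tau_j+\mu(T)$.*

*Proof.* In this proof, an arrow matches two entire paths.

For $j=0$, use $\mathtt x_0\mathtt x_1\to A$, $\mathtt x_4\to\mathtt x_1$, and an optimal mapping from $G_i$ to $F_i$. Leave the other $s$ base nodes unmatched, and match the leaves $\#$ identically.

For $j\ge1$, use $\mathtt x_0\mathtt x_1\to A$, $\mathtt x_2\to\mathtt x_1$, and $\mathtt x_3\to\mathtt x_2$. Then continue in one of two ways.

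**Case 1: $\mu(T)=\mu(R)$.** Match $\overline L,\mathtt d_1,\mathtt d_2,\mathtt f$ identically, and use
$$\mathtt d_3\to\mathtt z,\quad\mathtt d_4\to\mathtt q,\quad\mathtt b_1\to\mathtt v,\quad\mathtt z\langle\mathtt y\rangle\to\mathtt o\langle\mathtt e\rangle,\quad\mathtt q\to\mathtt g,\quad\mathtt v\to\mathtt a_2,\quad\mathtt e\to\mathtt d_6 .$$
Finish with the inverse of the inductive mapping for $R$, taking the class $\mathtt g$ as its path $A$.

**Case 2: $\mu(T)=\mu(L)$.** Apply the mirrored inductive mapping to $\overline L$, taking the class $\mathtt f$ as its path $A$. Then use
$$\mathtt d_1\to\mathtt z,\quad\mathtt d_2\to\mathtt q,\quad\mathtt b_2\to\mathtt v,\quad\mathtt f\to\mathtt e,\quad\mathtt z\to\mathtt i,\quad\mathtt q\to\mathtt r,\quad\mathtt v\to\mathtt a_1,\quad\mathtt e\to\mathtt d_5,$$
and match $\mathtt p,\mathtt g,\mathtt d_6,R$ identically.

In the first line of the gadget, the sources $\mathtt x_0\mathtt x_1,\mathtt v,\mathtt x_2,\mathtt b,\mathtt x_3$ and their targets $A,\mathtt a,\mathtt x_1,\mathtt v,\mathtt x_2$ both appear from left to right. In the second line, the same is true of each displayed list. So we obtain a mapping.

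Every heavy node is matched with an equal or adjacent label. In either case, exactly $21$ classes besides $\mathtt x_0$ are not matched identically, and each of their nodes has charge $1$. The total charge is $42t_j+2(t_{j+1}-t_j)+\tau_{j-1}+\mu(T)$. ∎

Inverting this mapping for $T^*$ and matching the roots gives $\mathsf{ted}(U,V)\le\tau+\mu(T^*)\le k$.

### 4.3 The lower bound

Fix an optimal mapping between $U$ and $V$. A *site* is a maximal substring with no parenthesis labeled $\#$. The mapping shifts positions by at most $2k$, and the two copies of $T^*$ are shifted by $2t_{d+1}\le2k$. Sites are separated by more than $4k$ symbols. Hence a parenthesis of one site is never matched with a parenthesis of a different site.

The first site is the beginning of $T^*$, together with the extra path in $U$. Every other site is the second line of a gadget, with the adjacent ends of $\overline L$ and $R$, or the mirror image of such a line. Because of the bars, a typewriter label and an orientation determine at most one class within a site. So the label of a partner determines its class.

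Call a node *faulty* if its charge is $h$. A heavy node that is not faulty is matched with an equal or adjacent label. Call a class *broken* if none of its nodes is matched within that class. A broken class of $t$ nodes has charge at least $2t$.

From now on, $X\to Y$ means that *some* node of class $X$ in $U$ is matched with a node of class $Y$ in $V$. Such a pair breaks every class that has parentheses between the openings of $X$ and $Y$, or between their closings. If neither class contains the other, it also breaks $X$ and $Y$.

A gadget is *active* if a node of its class $\mathtt x_1$, in either tree, is matched with a node labeled $\mathtt g$ or $\bar{\mathtt f}$ to the left of the gadget. For mirrored gadgets, the definition and the next lemma are mirrored.

**Lemma 4.3.** *An active gadget $T$ of height $j$ has charge at least $\tau_j+\mu(T)$.*

*Proof.* If the two copies of $T$ contain at least $t_{j-1}$ faulty nodes, the claim follows from (1). Assume that they contain fewer. Then every heavy class has a non-faulty node in each tree, and we always reason about such nodes.

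The weights are symmetric, so we may assume that the activating node of $\mathtt x_1$ lies in $U$. The activating pair breaks $\mathtt x_0$ and $\mathtt x_1$. It also forces the partner of $\mathtt x_1$ in $V$ to lie to the right of $\mathtt x_1$.

**Height $0$.** Here $\mathtt x_4\to\mathtt x_1$, which breaks $\mathtt x_4$. The copy of $F_i$ in $U$ can only be matched into the activating path. The copy of $G_i$ in $V$ can only be matched to the right of $\mathtt x_4$, where the site ends. So these $s$ nodes have charge at least $1$ each.

The only base labels available to $G_i$ in $U$ are those of $F_i$ in $V$, and vice versa. These nodes therefore have total charge at least $\mathsf{ted}(F_i,G_i)$. Adding the three broken classes gives $\tau_0+\mu(T)$.

**Height $j\ge1$.** We derive the following in turn.

1. We have $\mathtt x_2\to\mathtt x_1$. The partner of $\mathtt x_2$ in $V$ lies further right, so $\mathtt x_3\to\mathtt x_2$. Together with the activating pair, these pairs break $\mathtt a_2,\mathtt a_1,\mathtt x_1,\mathtt v,\mathtt x_2,\mathtt b_1,\mathtt b_2,\mathtt x_3$.
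2. Since $\mathtt x_2\to\mathtt x_1$, the partner of $\mathtt v$ in $U$ contains $\mathtt x_1$, and the partner of $\mathtt v$ in $V$ does not contain $\mathtt x_2$. So $\mathtt v\to\mathtt a$ and $\mathtt b\to\mathtt v$ for some $\mathtt a\in\{\mathtt a_1,\mathtt a_2\}$ and $\mathtt b\in\{\mathtt b_1,\mathtt b_2\}$. Their closing parentheses break $\mathtt z,\mathtt y,\mathtt q,\mathtt o,\mathtt e,\mathtt i,\mathtt r$.
3. The partner of $\mathtt z$ in $V$ lies inside $\mathtt b$, so $\mathtt d_1\to\mathtt z$ or $\mathtt d_3\to\mathtt z$. Either pair breaks $\mathtt d_3$ and $\mathtt d_4$.
4. The partner of $\mathtt e$ in $U$ lies to the right of $\mathtt a$, so $\mathtt e\to\mathtt d_5$ or $\mathtt e\to\mathtt d_6$. Either pair breaks $\mathtt d_5$.

This gives $18$ broken classes besides $\mathtt x_0$. Since $\mathtt b\to\mathtt v$, the partner of $\mathtt z$ in $U$ lies to the right of $\mathtt v$. There are two possibilities.

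**Case 1: $\mathtt z\to\mathtt o$.** The partner of $\mathtt q$ in $U$ lies to the right of $\mathtt o$, so $\mathtt q\to\mathtt g$. Every non-faulty node of $\mathtt g$ in $U$ is then matched further right, with the class $\mathtt x_0$ or $\mathtt x_1$ of $R$. There are more than $t_j-t_{j-1}$ such nodes, and the class $\mathtt x_0$ of $R$ has exactly $t_j-t_{j-1}$ nodes. So $R$ is active, and $\mathtt p,\mathtt g,\mathtt d_6$ are broken.

**Case 2: $\mathtt z\to\mathtt i$.** Since $\mathtt v\to\mathtt a$, the partner of $\mathtt e$ in $V$ lies inside $\mathtt v$, so it belongs to $\mathtt y$ or $\mathtt f$. It cannot belong to $\mathtt y$, because $\mathtt y$ lies inside $\mathtt z$ while $\mathtt e$ is not inside $\mathtt i$. So $\mathtt f\to\mathtt e$. Every non-faulty node of $\mathtt f$ in $V$ is then matched further left, with the class $\bar{\mathtt x}_0$ or $\bar{\mathtt x}_1$ of $\overline L$. By the same count, $\overline L$ is active, and $\mathtt d_1,\mathtt d_2,\mathtt f$ are broken.

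In both cases, $\mathtt x_0$ and $21$ other classes are broken, and one of the two subgadgets is active. The claim follows by induction. ∎

*Proof of Theorem 4.1.* Each of the $t_{d+1}$ extra nodes of $U$ has charge at least $1$. If at least $t_d$ of them are faulty, the cost is at least $\tau+s$ by (1). Otherwise, more than $t_{d+1}-t_d$ of them are matched with the class $\mathtt x_0$ or $\mathtt x_1$ of $T^*$. Then $T^*$ is active, and Lemma 4.3 gives a cost of at least $\tau+\mu(T^*)$. Section 4.2 gives the matching upper bound.

There are $O(m)$ gadgets, and each contributes $O(k)$ nodes of its own. ∎

## 5 Lower Bounds for Tree Edit Distance

We apply Theorem 4.1 to three families of instances. Each family consists of $m$ pairs with $s=\ell^{1+o(1)}$ nodes per pair.

**Orthogonal vectors.** Backurs and Indyk [BI18] map two sets of $\ell$ vectors of dimension $D$ to two strings of length $\ell D^{O(1)}$ over a fixed alphabet. Their unit-cost edit distance is below a threshold exactly when there is an orthogonal pair. The lengths and the threshold depend only on $\ell$ and $D$. We view the strings as forests of leaves. Splitting two sets of $N$ vectors into groups of size $\ell$ gives $m$ pairs with $m\ell^2=\Theta(N^2)$.

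**Hidden discount.** Let each $F_i$ and $G_i$ consist of $\ell$ leaves, with all labels distinct. Every relabeling costs $2$, except possibly one between some $F_i$ and $G_i$ that costs $1$. The minimum distance reveals whether this exception exists. Deciding this takes $\Omega(m\ell^2)$ queries, even with randomization.

**Minimum-weight triangle.** Bringmann et al. [BGMW20] map a complete weighted graph on $O(\ell)$ vertices to two trees with $O(\ell)$ distinctly labeled nodes, and a value $\nu(a,b)$ for each pair of nodes. The minimum total value of a mapping is the minimum triangle weight plus a constant. The tree sizes and the constant depend only on the number of vertices and the weight bound.

We set $w(a,b)=2+\min\{0,\nu(a,b)\}/\Lambda$, where $\Lambda$ is large enough that $w(a,b)\ge1$, and we let all remaining relabelings cost $2$. The distance is then $s$ plus $1/\Lambda$ times the minimum value. Splitting an $N$-vertex graph into groups of $\ell$ vertices and taking all triples of groups gives $m$ pairs with $m\ell^3=\Theta(N^3)$. We use disjoint alphabets and a common $\Lambda$. The pairs and their weights are built in $O(m\ell^2)$ time.

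**Parameters.** In each family, we take $m=\Theta(\ell^\lambda)$ for a constant $\lambda>0$, and we let $\eta=1010\lambda/h$. Theorem 4.1 produces trees with at most $\ell^{\lambda+1+\eta+o(1)}$ nodes and a threshold $k\le\ell^{1+\eta+o(1)}$.

*Proof of Theorem 1.2.* Use orthogonal vectors with $h=\lfloor W/2\rfloor$ and $\lambda=h/2020$, so that $\eta=1/2$. The weight function depends only on $W$. Since $\frac32\cdot\frac W{7000}\le\lambda$, both the construction and the assumed algorithm take at most $\ell^{\lambda+3/2+o(1)}$ time. This is polynomially less than $N^2=\Theta(\ell^{\lambda+2})$. ∎

*Proof of Theorem 1.3.* Let $\lambda=1/\kappa-1$, choose $h\ge700$ so that $\eta\le\epsilon/12$, and set $W=2h$. Put $n=\ell^{(1+2\eta)/\kappa}$. For large $\ell$, the trees have at most $n$ nodes and $k\le n^\kappa$. For $c\in\{1,2\}$,
$$n^{1+c\kappa-\epsilon}\le\ell^{(1+c\kappa-\epsilon/2)/\kappa}=O\big(m\ell^{c+1}\cdot\ell^{-\epsilon/(2\kappa)}\big).$$
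With $c=1$, the first two families give parts 1 and 2. With $c=2$, the third family gives a truly subcubic algorithm for minimum-weight triangle, and hence for triangle detection. The consequence for Boolean matrix multiplication follows from [VW18]. ∎
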